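\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cs}{$C^*$-algebra}
\newcommand{\sh}{$^*$-homomorphism}

\begin{document}

\title{Strongly self-absorbing actions, spectral gaps\\ and the Jiang--Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine when Winter's $\cZ$-stability theorem extends to a strongly self-absorbing action of a second countable locally compact group. Such an action absorbs the trivial action on the Jiang--Su algebra if and only if no measure on the state space satisfies a Poincar\'e inequality. For amenable groups the only obstruction is a pure state whose stabilizer has a spectral gap. In particular, absorption is automatic for totally disconnected amenable groups, and for flows it fails exactly when there is a gapped ground or ceiling state.
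\end{abstract}

\section{Introduction}

\noindent A basic fact about the strongly self-absorbing \Cs s of Toms and Winter \cite{TW} is that they all absorb the Jiang--Su algebra $\cZ$. This was proved by Dadarlat and R{\o}rdam \cite{DR} for algebras with a non-trivial projection, and by Winter \cite{Win} in general. Szab\'o extended the notion of strong self-absorption to actions of second countable locally compact groups in \cite{Sz1}. An action $\gamma$ of such a group $G$ on a separable unital \Cs{} $D\neq\C$ is \emph{strongly self-absorbing} if it has approximately $G$-inner half-flip and is strongly cocycle conjugate to its infinite tensor power. (We use the term in its wider sense. In \cite{Sz1} these actions are called semi-strongly self-absorbing.) The dynamical counterpart of absorbing $\cZ$ is \emph{equivariant $\cZ$-stability}, which means that $\gamma$ is cocycle conjugate to $\gamma\otimes\mathrm{id}_{\cZ}$.

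The problem of how far Winter's theorem extends to actions goes back to \cite{Sz2}. There equivariant $\cZ$-stability is used to obtain the expected permanence properties, and examples are given which show that it can fail. It fails, for instance, for the gauge action of the circle on the CAR algebra, whose fixed point algebra has a character. For countable discrete amenable groups it always holds, by work of Matui and Sato \cite{MS}, Sato \cite{Sat} and Szab\'o \cite{Sz3,Sz4}. Strongly self-absorbing actions of non-discrete groups occur in Kishimoto's work on UHF flows \cite{Kis}, and Izumi and Ohara \cite{IO} have recently taken up their classification for compact groups. Outside the discrete amenable case, however, it does not seem to have been known what the obstruction to equivariant $\cZ$-stability is, not even for flows.

One can reformulate the problem by asking whether the algebra of almost invariant sequences has a character. This follows from the recent solution \cite{OAI} of the character problem of Kirchberg and R{\o}rdam, and in our setting also from the methods of \cite{DR,Win}. The difficulty is to identify such characters. As Robert and R{\o}rdam showed in \cite{RR}, an ultraproduct of simple infinite dimensional \Cs s can have a character, so characters on algebras of sequences need not arise from states on the algebras one started with.

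We show that for strongly self-absorbing actions the obstruction is always visible on the state space of $D$. For an arbitrary group it is a Poincar\'e inequality for a probability measure on that space. For an amenable group it is a single pure state whose stabilizer has a spectral gap in the GNS representation. No assumption on traces, on $K$-theory or on the UCT is needed.

Section~2 contains the divisibility arguments, which reduce the problem to one about product states. The two characterizations are proved in Section~3 (Theorems~\ref{thm:general} and~\ref{thm:amenable}). In Section~4 we deduce that Winter's theorem holds for all totally disconnected amenable groups, we treat flows, and we determine the compact groups and the abelian groups for which the theorem holds.

\section{Almost invariant sequences in infinite tensor powers}

The aim of this section is a criterion for equivariant $\cZ$-stability that involves only product states. Throughout, $G$ is a second countable locally compact group with a left Haar measure, and all actions are point-norm continuous.

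Let $\alpha$ be an action of $G$ on a unital \Cs{} $A$. For $K\subseteq G$ compact put
$$\ell_K(x)=\max_{g\in K}\|\alpha_g(x)-x\|,\qquad x\in A.$$
A bounded sequence $(x_k)$ is \emph{almost invariant} if $\ell_K(x_k)\to0$ for every compact $K$. The classes of these sequences form a unital sub-\Cs{} $A_\infty^\alpha$ of $A_\infty=\ell^\infty(A)/c_0(A)$. This is the usual fixed point algebra: if $\alpha_g(x_k)-x_k\to0$ for each $g$, then by dominated convergence $(x_k)$ is asymptotic to its convolution with any probability density, and the convergence is therefore uniform on compact sets.

An action $\gamma$ on a separable unital \Cs{} $D$ has \emph{approximately $G$-inner half-flip} if there is an almost invariant sequence of unitaries $w_k\in D\otimes D$ such that $w_k(d\otimes1)w_k^*\to1\otimes d$ for all $d\in D$. This forces $D$ to be simple, see \cite{TW}.

By an order zero map we mean a completely positive contractive map of order zero. Order zero maps $\varphi$ on $M_2$ correspond to \sh s on the cone $C_0((0,1],M_2)$, and they admit a functional calculus $f(\varphi)$, see \cite{WZ}. The cone is projective, and it is the universal \Cs{} generated by a contraction with square zero, see \cite{Lor}. We write $\precsim$ for Cuntz subequivalence and use its standard properties from \cite[Section~2]{Ror}. We also need the following results.

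\begin{itemize}
\item[(A)] A strongly self-absorbing action $\gamma$ has approximately $G$-inner half-flip and is cocycle conjugate to $\gamma^{\otimes\infty}$. The infinite tensor power of an action on $D\ne\C$ with approximately $G$-inner half-flip is strongly self-absorbing. See \cite[Sections~3 and~4]{Sz1}.
\item[(B)] An action $\alpha$ on a separable unital \Cs{} $A$ is equivariantly $\cZ$-stable if and only if there is a unital \sh{} $\cZ\to A_\infty^\alpha\cap A'$. See \cite[Theorem~3.7]{Sz1}.
\item[(C)] If $\psi\colon M_2\to B$ is an order zero map into a unital \Cs{} and $1-\psi(1)\precsim(\psi(e_{11})-\eps)_+$ for some $\eps>0$, then the dimension drop algebra $Z_{2,3}$ maps unitally into $B$, see \cite[Proposition~5.1]{RW}. Moreover, $\cZ$ embeds unitally into $Z_{2,3}^{\otimes\infty}$, see \cite[Theorem~1.1]{DT}.
\item[(D)] A state on $D^{\otimes\infty}$ that is invariant under all finite permutations of the tensor factors lies in the weak$^*$ closed convex hull of the product states $\omega^\infty=\omega\otimes\omega\otimes\cdots$, where $\omega$ is a state on $D$. See \cite{Sto}.
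\end{itemize}

Our first lemma is a version of a known device for joining commuting order zero maps, cf.\ \cite{KR}.

\begin{lemma}\label{lm:join}
Let $\varphi_0,\dots,\varphi_n\colon M_2\to B$ be order zero maps with commuting ranges in a unital \Cs. There is an order zero map $\psi$ from $M_2$ into the unital \Cs{} generated by these ranges such that
$$1-\psi(1)=\prod_{i=0}^n\big(1-\varphi_i(1)\big),$$
and such that $\psi(x)b=\varphi_0(x)b$ for all $x\in M_2$ and all $b\in B$ with $\varphi_0(1)b=b$.
\end{lemma}

\begin{proof}
By induction we may assume that $n=1$. Let $C$ be the unitization of the cone over $M_2$. Then $C\otimes C$ consists of the continuous functions $F\colon[0,1]^2\to M_2\otimes M_2$ with $F(s,0)\in M_2\otimes1$ and $F(0,t)\in1\otimes M_2$. There is a unital \sh{} $C\otimes C\to B$ that maps $s(x\otimes1)$ to $\varphi_0(x)$ and $t(1\otimes x)$ to $\varphi_1(x)$. Take a path of unitaries $(v_r)_{r\in[0,1]}$ in $M_2\otimes M_2$ from $1$ to the flip, and put
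$$\Psi(x)(s,t)=(s+t-st)\,v_r(x\otimes1)v_r^*,\qquad r=\frac{t(1-s)}{s+t-st},$$
with $\Psi(x)(0,0)=0$. This is an order zero map into $C\otimes C$, and $1-\Psi(1)=(1-s)(1-t)$. The function $\Psi(x)-s(x\otimes1)$ vanishes where $s=1$, so it lies in the closure of $(C\otimes C)(1-s)$. Hence the image $\psi$ of $\Psi$ in $B$ has both properties.
\end{proof}

\noindent For the rest of the section we fix an action $\gamma$ on a separable unital \Cs{} $D$ with approximately $G$-inner half-flip, and we write
$$A=D^{\otimes\infty},\qquad\alpha=\gamma^{\otimes\infty},\qquad B=A_\infty^\alpha.$$
We let $J$ be the closed ideal of $B$ generated by all commutators.

\begin{lemma}\label{lm:copies}
Every finite permutation of the tensor factors of $A$ is implemented on $A$ by a unitary in $B$. Moreover, for each separable unital sub-\Cs{} $S$ of $A_\infty$ there are unital \sh s $\lambda_0,\lambda_1,\ldots\colon S\to A_\infty$ with commuting ranges such that
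\begin{enumerate}
\item $\lambda_0$ is the inclusion, and $\lambda_i(S\cap B)\subseteq B$ for all $i$;
\item for each $n$ and each permutation $\sigma$ of $\{0,\dots,n\}$ there is a unitary $u\in B$ with $u\lambda_i(s)u^*=\lambda_{\sigma(i)}(s)$ for all $s\in S$ and $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
An injection $\kappa\colon\{1,\dots,m\}\to\N$ determines an embedding $\theta_\kappa\colon D^{\otimes m}\to A$. Suppose that two injections $\kappa$ and $\kappa'$ differ only at $i$. The unitaries $w_k$, placed in the factors $\kappa(i)$ and $\kappa'(i)$, then conjugate $\theta_\kappa$ to $\theta_{\kappa'}$ in the limit. Any two injections are connected by finitely many such moves. Hence every $\theta_\kappa$ is a pointwise limit of conjugates of the inclusion by an almost invariant sequence of unitaries. A diagonal argument gives the first claim.

Since $S$ is separable, there are integers $m_k$ such that every element of $S$ has a representing sequence in $\prod_kD^{\otimes m_k}$. Let $\lambda_i$ shift the $k$th term of such a sequence by $im_k$ tensor factors. These maps have commuting ranges and satisfy (i). To obtain (ii), fix representatives of a dense sequence in $S$, and fix increasing compact sets $K_k$ whose interiors cover $G$. Let $\kappa$ permute the first $n+1$ blocks of length $m_k$ according to $\sigma$. Choose a unitary $u_k$ with $\ell_{K_k}(u_k)<1/k$ that implements $\theta_\kappa$ to within $1/k$ on the $n+1$ shifts of the $k$th terms of the first $k$ representatives. Then $u=(u_k)$ is as required.
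\end{proof}

\begin{lemma}\label{lm:single}
For each positive $j\in J$ and each $\eps>0$ there are an order zero map $\varphi\colon M_2\to B$, a number $\eta>0$ and elements $y_1,\dots,y_n\in B$ such that
$$\Big\|j-\sum_{t=1}^ny_t^*(\varphi(1)-\eta)_+y_t\Big\|<\eps.$$
\end{lemma}

\begin{proof}
For an order zero map $\varphi\colon M_2\to B$ let $I_\varphi$ be the closed ideal generated by $\varphi(1)$. These ideals form an upward directed family. Indeed, by Lemma~\ref{lm:copies} two order zero maps can be made to commute by conjugating one of them with a unitary in $B$. The map $\psi$ from Lemma~\ref{lm:join} then satisfies $\psi(1)\ge\varphi_i(1)$ for $i=0,1$.

Let $I$ be the closure of the union of the $I_\varphi$. If $B/I$ were non-commutative, it would contain a non-zero element with square zero, and so it would receive a non-zero order zero map from $M_2$. That map would lift to $B$, contrary to the definition of $I$. Thus $J\subseteq I$, and $(j-\eps/2)_+$ belongs to some $I_\varphi$. Every positive element of $I_\varphi$ is a limit of sums of the stated form.
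\end{proof}

\noindent The next two proofs use permutations of tensor factors to turn a long sum into a sum of orthogonal elements. This technique appears in \cite[Lemma~6.4]{RW}, in \cite[Lemmas~2.3 and~2.4]{DR} and in \cite{Win}. We need it in the non-simple algebra $B$, and the point of the following lemma is that the number of terms and their norms do not depend on $j$.

\begin{lemma}\label{lm:bounded}
For each positive contraction $j\in J$ and each $\eps>0$ there are contractions $z,r_1,r_2\in B$ such that $z^2=0$ and
$$(j-2\eps)_+=\sum_{i=1}^2r_i^*(z^*z+zz^*)r_i.$$
\end{lemma}

\begin{proof}
Take $\varphi,\eta,y_1,\dots,y_n$ from Lemma~\ref{lm:single}, and let $S\subseteq B$ be the unital \Cs{} generated by $j$, the $y_t$ and the range of $\varphi$. Put
$$a=(j-\eps)_+,\qquad h=\varphi(1),\qquad b=(h-\eta)_+,\qquad c=(\eta-h)_+.$$
Then $bc=0$, and $a\precsim b^{\oplus n}$ relative to $S$. Apply Lemma~\ref{lm:copies} to $S$, and write $h_i,b_i,c_i$ for the images of $h,b,c$ under $\lambda_i$. Lemma~\ref{lm:join} gives an order zero map $\psi\colon M_2\to B$ with
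$$\psi(1)=1-\prod_{i=0}^n(1-h_i).$$
Put $q=c_1\cdots c_n$. In the commutative \Cs{} $C^*(1,h_0,\dots,h_n)$ the element $q$ takes the value $\eta^n$ wherever $\psi(1)$ vanishes. Thus $q+\psi(1)$ is invertible. Since $q$ commutes with $S$, we get
$$a\precsim aq\oplus\psi(1)\precsim(b_0q)^{\oplus n}\oplus\psi(1).$$
The elements $b_i\prod_{k\neq i}c_k$, where $0\le i,k\le n$, are pairwise orthogonal, and each is unitarily equivalent in $B$ to $b_0q$. Their sum vanishes wherever $\psi(1)$ does. Therefore $a\precsim\psi(1)\oplus\psi(1)$.

It follows that there are $\delta>0$ and $s_1,s_2\in B$ with
$$(j-2\eps)_+=\sum_{i=1}^2s_i^*(\psi(1)-\delta)_+s_i.$$
The elements $r_i=(\psi(1)-\delta)_+^{1/2}s_i$ are contractions. Choose $f\in C_0((0,1])$ with $0\le f\le1$ and $f=1$ on $[\delta,1]$, and put $z=f(\psi)(e_{12})$. Then $z^2=0$, and $z^*z+zz^*=f(\psi(1))^2$ is a left unit for $r_1$ and $r_2$.
\end{proof}

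\begin{lemma}\label{lm:characters}
If $B$ has no characters, then $\alpha$ is equivariantly $\cZ$-stable.
\end{lemma}

\begin{proof}
We have $J=B$. Lemma~\ref{lm:single} with $j=1$ gives $\varphi$ and $\eta$ such that $(\varphi(1)-\eta)_+$ is full in $B$. Then $b=(\varphi(e_{11})-\eta)_+$ is full too, so $1=\sum_{t=1}^ny_t^*by_t$ for some $n\ge2$ and some $y_t\in B$. After replacing $\varphi$ by a suitable $f(\varphi)$, and keeping $b$, we have $\varphi(e_{11})b=b$. Put $c=1-\varphi(1)$, so that $bc=0$.

Apply Lemma~\ref{lm:copies} to the unital \Cs{} generated by $b$, the $y_t$ and the range of $\varphi$, and write $b_i=\lambda_i(b)$ and $c_i=\lambda_i(c)$. Put $m=n^2$, and let $\psi$ be obtained from $\lambda_0\circ\varphi,\dots,\lambda_m\circ\varphi$ by Lemma~\ref{lm:join}. Then $\psi(e_{11})b_0=b_0$, and
\begin{align*}
1-\psi(1)&\le c_2\cdots c_m\precsim(b_0b_1c_2\cdots c_m)^{\oplus m}\\
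&\precsim\sum_{i=1}^mb_0b_i\prod_{1\le k\le m,\ k\ne i}c_k\ \le\ b_0\ \precsim\ (\psi(e_{11})-\tfrac12)_+.
\end{align*}
Here the third step holds because the $m$ summands are pairwise orthogonal and unitarily equivalent. By (C) there is a unital \sh{} $Z_{2,3}\to B$.

Apply Lemma~\ref{lm:copies} once more, now to the \Cs{} generated by $A$ and the image of $Z_{2,3}$. The maps $\lambda_1,\lambda_2,\dots$ combine to a unital \sh{} $Z_{2,3}^{\otimes\infty}\to B\cap A'$. The lemma now follows from (C) and (B).
\end{proof}

\begin{lemma}\label{lm:symmetric}
If a positive functional $\rho$ on $A_\infty$ vanishes on $J$, then its restriction to $A$ is invariant under all finite permutations of the tensor factors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:copies} it suffices to show that $\rho(uxu^*)=\rho(x)$ for all $x\in A$ and all unitaries $u\in B$. The same lemma, applied to $C^*(x,u)$, gives an element $x'=\lambda_1(x)$ that commutes with $u$, and a unitary $v\in B$ with $vx'v^*=x$. By the Cauchy--Schwarz inequality $\rho$ vanishes on $JA_\infty+A_\infty J$. Since $uv-vu\in J$, we obtain
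$$\rho(uxu^*)=\rho(uvx'v^*u^*)=\rho(vux'u^*v^*)=\rho(vx'v^*)=\rho(x).$$
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that for each compact $K\subseteq G$ and each $\eps>0$ there is $x\in A$ such that
\begin{equation}\label{eq:x}
|\omega^\infty(x)|\le\eps,\qquad|\omega^\infty(x^*x)-1|\le\eps,\qquad\omega^\infty\big(|\alpha_g(x)-x|^2\big)\le\eps^2
\end{equation}
for all states $\omega$ on $D$ and all $g\in K$. Then $\alpha$ is equivariantly $\cZ$-stable.
\end{proposition}

\noindent Note that no bound on the norm of $x$ is assumed.

\begin{proof}
Let $(j_\nu)$ be an approximate unit of positive contractions for $J$, and put $e_\nu=1-j_\nu$. We claim that every self-adjoint $a\in A$ satisfies
\begin{equation}\label{eq:cut}
\limsup_\nu\|e_\nu ae_\nu\|\le\sup_\omega|\omega^\infty(a)|.
\end{equation}
Choose states $\rho_\nu$ on $A_\infty$ with $|\rho_\nu(e_\nu ae_\nu)|=\|e_\nu ae_\nu\|$. Each weak$^*$ cluster point of the functionals $\rho_\nu(e_\nu\,\cdot\,e_\nu)$ is positive, has norm at most one, and vanishes on $J$. So \eqref{eq:cut} follows from Lemma~\ref{lm:symmetric} and (D).

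Fix $K$ and $0<\eps<1$, and take $x$ as in \eqref{eq:x}. Choose a finite set $F\subseteq K$ such that $\{\alpha_g(x):g\in F\}$ is $\eps$-dense in $\{\alpha_g(x):g\in K\}$. Apply \eqref{eq:cut} to the real and imaginary parts of $x$, to $x^*x-1$, and to $|\alpha_g(x)-x|^2$ for $g\in F$. This gives a positive contraction $e\in B$ with $1-e\in J$ and
$$\|exe\|<4\eps,\qquad\|e(x^*x-1)e\|<2\eps,\qquad\|(\alpha_g(x)-x)e\|<2\eps\quad(g\in F).$$
Take $z,r_1,r_2$ from Lemma~\ref{lm:bounded} for $j=1-e$, and put $y=xe$. Then $\|y\|<2$, and the relations
\begin{equation}\label{eq:relations}
ey=0,\qquad y^*y=e^2,\qquad z^2=0,\qquad1-e=\sum_{i=1}^2r_i^*(z^*z+zz^*)r_i
\end{equation}
hold with errors less than $4\eps$.

Represent $e,z,r_1,r_2$ by almost invariant sequences of contractions. If $(e_k)$ represents $e$, then $(xe_k)$ represents $y$, and for large $k$
$$\ell_K(xe_k)\le\max_{g\in F}\|(\alpha_g(x)-x)e_k\|+\eps+\|x\|\,\ell_K(e_k)<4\eps.$$
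Taking the $k$th terms for one large $k$, we get five elements of $A$ that have norm at most $2$, have $\ell_K<4\eps$, and satisfy \eqref{eq:relations} to within $4\eps$.

Now let $K$ increase to $G$ and let $\eps$ tend to zero. We obtain five elements of $B$ that satisfy \eqref{eq:relations} exactly. A character $\chi$ on $B$ would have $\chi(z)=0$, hence $\chi(e)=1$, and hence both $|\chi(y)|=1$ and $\chi(y)=0$. So $B$ has no characters, and Lemma~\ref{lm:characters} applies.
\end{proof}

\section{Equivariant $\cZ$-stability and spectral gaps}

We now decide when elements as in \eqref{eq:x} exist. Let $\gamma$ be a strongly self-absorbing action of $G$ on $D$, and define $A$ and $\alpha$ as above. By (A), $\gamma$ is equivariantly $\cZ$-stable if and only if $\alpha$ is.

Let $X$ be the state space of $D$. It is a compact metrizable $G$-space under $g\omega=\omega\circ\gamma_g^{-1}$. For $\omega\in X$ let $G_\omega$ be the stabilizer of $\omega$, and let $(\pi_\omega,\cH_\omega,\Omega_\omega)$ be its GNS triple. The formula
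$$U_\omega(h)\pi_\omega(d)\Omega_\omega=\pi_\omega(\gamma_h(d))\Omega_\omega,\qquad h\in G_\omega,$$
defines a unitary representation of $G_\omega$. We denote its restriction to $\cH_\omega\ominus\C\Omega_\omega$ by $V_\omega$. We call $\omega$ \emph{gapped} if $V_\omega$ does not have almost invariant unit vectors. This means that there are a compact set $K\subseteq G_\omega$ and a constant $c>0$ such that
$$\max_{h\in K}\|V_\omega(h)v-v\|\ge c\|v\|\qquad\text{for all }v\perp\Omega_\omega.$$

Put $\Var_\omega(d)=\omega(d^*d)-|\omega(d)|^2$. We call a Borel probability measure $\mu$ on $X$ a \emph{Poincar\'e measure} for $\gamma$ if there are a compact set $K\subseteq G$ and a constant $C$ such that
\begin{equation}\label{eq:poincare}
\int_X\Var_\omega(d)\,d\mu(\omega)\le C\max_{g\in K}\|\gamma_g(d)-d\|^2\qquad\text{for all }d\in D.
\end{equation}
The point mass at a gapped state is a Poincar\'e measure, as one sees by taking $v=\pi_\omega(d)\Omega_\omega-\omega(d)\Omega_\omega$.

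The GNS spaces of the product states fit together in a Hilbert $C(X)$-module $\cE$. It is the Hausdorff completion of the algebraic tensor product $C(X)\odot A$ for the inner product
$$\langle f\otimes a,f'\otimes a'\rangle(\omega)=\overline{f(\omega)}f'(\omega)\,\omega^\infty(a^*a').$$
Each $\xi\in\cE$ has a value $\xi(\omega)$ in the GNS space of $\omega^\infty$, and we write $|\xi|\in C(X)$ for the function $\omega\mapsto\|\xi(\omega)\|$. The group acts strongly continuously on $\cE$ by $g(f\otimes a)=f(g^{-1}\,\cdot\,)\otimes\alpha_g(a)$, and
$$|g\xi|(\omega)=|\xi|(g^{-1}\omega).$$
The element $\Omega=1\otimes1$ is fixed by $G$. Let $\cE_0$ be its orthogonal complement. The stabilizer $G_\omega$ acts on the fibre of $\cE_0$ at $\omega$ by
\begin{equation}\label{eq:fibre}
W_\omega=\bigoplus_{I}V_\omega^{\otimes I},
\end{equation}
where $I$ runs over the non-empty finite subsets of $\N$.

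We use the same notation in the Hilbert modules $\cE_0^N$. If $\xi\in\cE_0^N$ vanishes nowhere, then the triangle inequality in each fibre gives
\begin{equation}\label{eq:normalize}
\Big|g\Big(\frac{\xi}{|\xi|}\Big)-\frac{\xi}{|\xi|}\Big|\le\frac{2\,|g\xi-\xi|}{|\xi|}.
\end{equation}

\begin{lemma}\label{lm:sections}
Suppose that for each compact $K\subseteq G$ and each $\eps>0$ there are $N$ and $\xi\in\cE_0^N$ with $|\xi|\ge1/2$ and $|g\xi-\xi|\le\eps$ for all $g\in K$. Then $\gamma$ is equivariantly $\cZ$-stable.
\end{lemma}

\begin{proof}
We first show that $1\otimes A$ is dense in $\cE$. For $d\in D$ let $\hat d\in C(X)$ be given by $\hat d(\omega)=\omega(d)$, and let $d^{(i)}$ be the copy of $d$ in the $i$th tensor factor. For $a\in D^{\otimes m}$ put $a_n=\frac1n\sum_{i=m+1}^{m+n}ad^{(i)}$. Then
$$|1\otimes a_n-\hat d\otimes a|^2(\omega)=\frac1n\,\omega^\infty(a^*a)\Var_\omega(d),$$
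which tends to zero uniformly on $X$. The closure of $1\otimes A$ is therefore invariant under multiplication by each $\hat d$. By the Stone--Weierstrass theorem it is a $C(X)$-submodule, so it is all of $\cE$.

Next, a partition of $\N$ into $N$ infinite sets gives equivariant embeddings $\theta_1,\dots,\theta_N\colon A\to A$ with $\omega^\infty\circ\theta_i=\omega^\infty$. The maps $\mathrm{id}\otimes\theta_i$ extend to equivariant maps $\Theta_i\colon\cE\to\cE$ that preserve inner products and fix $\Omega$. For $i\ne k$ we have $\langle\Theta_i\xi,\Theta_k\eta\rangle=\langle\xi,\Omega\rangle\langle\Omega,\eta\rangle$. Hence $(\xi_i)\mapsto\sum_i\Theta_i\xi_i$ is an equivariant embedding of Hilbert modules $\cE_0^N\to\cE_0$.

By this embedding and \eqref{eq:normalize}, there is $\eta\in\cE_0$ with $|\eta|=1$ and $|g\eta-\eta|\le4\eps$ for $g\in K$. Choose $x\in A$ with $\|1\otimes x-\eta\|\le\eps$. For all $\omega\in X$ and $g\in K$ we then have
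$$|\omega^\infty(x)|\le\eps,\qquad|\omega^\infty(x^*x)^{1/2}-1|\le\eps,\qquad\omega^\infty\big(|\alpha_g(x)-x|^2\big)\le(6\eps)^2.$$
As $K$ and $\eps$ are arbitrary, Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:general}
A strongly self-absorbing action of a second countable locally compact group is equivariantly $\cZ$-stable if and only if it has no Poincar\'e measure.
\end{theorem}

\begin{proof}
Suppose that $\gamma$ is equivariantly $\cZ$-stable and has a Poincar\'e measure $\mu$. By (B) there is a unital copy of $\cZ$ in $D_\infty^\gamma$. Choose countably many self-adjoint generators of it, represented by almost invariant sequences $(d_k^{(r)})_k$ of self-adjoint elements. By \eqref{eq:poincare}, for each $r$ the functions $\omega\mapsto\Var_\omega(d_k^{(r)})$ tend to zero in $L^1(\mu)$. Hence there are a state $\omega$ and a subsequence along which $\Var_\omega(d_k^{(r)})\to0$ for all $r$. Taking limits of $\omega(d_k)$ along a free ultrafilter on that subsequence defines a state on $D_\infty$ whose multiplicative domain contains all the generators. It restricts to a character on $\cZ$, which is impossible.

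For the converse we use a convexity argument of the kind familiar from the theory of amenable groups. Suppose that there is no Poincar\'e measure. Let $K$ be a compact set containing the identity, and let $\delta>0$. Fix a compact neighbourhood $Q$ of the identity, normalize the Haar measure so that $Q$ has measure one, and put $L=KQ$.

For $d\in D$ put $\xi_d=1\otimes d^{(1)}-\hat d\otimes1\in\cE_0$. Then $|\xi_d|^2(\omega)=\Var_\omega(d)$ and $g\xi_d=\xi_{\gamma_g(d)}$, so that $|g\xi_d-\xi_d|\le\|\gamma_g(d)-d\|$. Consider the real continuous functions
$$q_d=\delta|\xi_d|^2-\int_L|g\xi_d-\xi_d|^2\,dg$$
on $X$. Since \eqref{eq:poincare} always fails, every probability measure $\mu$ satisfies $\int q_d\,d\mu>0$ for some $d$. The finite sums of the functions $q_d$ form a convex cone. By the Hahn--Banach theorem this cone meets the open cone of strictly positive functions. Thus there is $\xi=(\xi_{d_1},\dots,\xi_{d_N})\in\cE_0^N$ with
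$$\int_L|g\xi-\xi|^2\,dg<\delta|\xi|^2\qquad\text{everywhere on }X.$$
In particular $\xi$ vanishes nowhere. By \eqref{eq:normalize}, the element $\eta=\xi/|\xi|$ satisfies $\int_L|g\eta-\eta|^2\,dg\le4\delta$. Put $\zeta=\int_Qh\eta\,dh$. For $g\in K$ the Cauchy--Schwarz inequality gives
$$|g\zeta-\eta|\le\int_{gQ}|h\eta-\eta|\,dh\le2\sqrt\delta.$$
Hence $|\zeta|\ge1-2\sqrt\delta$, and $|g\zeta-\zeta|\le4\sqrt\delta$ for $g\in K$. Now apply Lemma~\ref{lm:sections}.
\end{proof}

\noindent For amenable groups one can work with one state at a time. Recall that amenability passes to closed subgroups, and in particular to the stabilizers $G_\omega$.

\begin{lemma}\label{lm:glue}
Suppose that $G$ is amenable and that $W_\omega$ has almost invariant unit vectors for every $\omega\in X$. Then $\gamma$ is equivariantly $\cZ$-stable.
\end{lemma}

\begin{proof}
Let $K\subseteq G$ be compact and let $\delta>0$. By Reiter's condition there is a non-negative $f\in C_c(G)$ with integral one such that $\|f(k^{-1}\,\cdot\,)-f\|_1\le\delta$ for all $k\in K$. Let $F$ be the support of $f$, and put $L=F^{-1}F$.

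We claim that for each $\omega_0\in X$ there are an open neighbourhood $O$ of $\omega_0$ and an element $\eta\in\cE_0$ such that $|\eta|=1$ on $O$ and
\begin{equation}\label{eq:local}
|h\eta-\eta|(\omega)\le\tfrac12\qquad\text{whenever }h\in L,\ \omega\in O,\ h^{-1}\omega\in O.
\end{equation}
By hypothesis there is $\eta\in\cE_0$ with $|\eta|(\omega_0)=1$ and $|h\eta-\eta|(\omega_0)<1/2$ for all $h\in L\cap G_{\omega_0}$. After dividing by $\max(|\eta|,1/2)$ we have $|\eta|=1$ near $\omega_0$. Suppose that \eqref{eq:local} fails for all small $O$. Then there are $\omega_n\to\omega_0$ and $h_n\to h$ in $L$ with $h_n^{-1}\omega_n\to\omega_0$ and $|h_n\eta-\eta|(\omega_n)>1/2$. It follows that $h\in L\cap G_{\omega_0}$ and $|h\eta-\eta|(\omega_0)\ge1/2$. This contradiction proves the claim.

Cover $X$ by finitely many such sets $O_1,\dots,O_N$, with corresponding elements $\eta_1,\dots,\eta_N$. Let $(\rho_i)$ be a partition of unity subordinate to this cover, and put
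$$\tau_i=\int_Gf(g)\,g(\rho_i\eta_i)\,dg\in\cE_0,\qquad m_i(\omega)=\int_Gf(g)\rho_i(g^{-1}\omega)\,dg.$$
Fix $\omega$ and $i$. Suppose that $g,g'\in F$ and that $g^{-1}\omega$ and $g'^{-1}\omega$ lie in $O_i$. Applying \eqref{eq:local} with $h=g^{-1}g'$ at the point $g^{-1}\omega$, we see that the unit vectors $(g\eta_i)(\omega)$ and $(g'\eta_i)(\omega)$ are within $1/2$ of each other. Now $\tau_i(\omega)$ is an integral of such vectors against a positive measure of total mass $m_i(\omega)$. Hence $|\tau_i|\ge m_i/2$. Since $\sum_i\rho_i=1$ and $\sum_im_i=1$, we obtain
\begin{equation}\label{eq:l1}
\sum_i|\tau_i|\ge\tfrac12,\qquad\sum_i|k\tau_i-\tau_i|\le\|f(k^{-1}\,\cdot\,)-f\|_1\le\delta\quad(k\in K).
\end{equation}

We pass from $\ell^1$ to $\ell^2$ by the Mazur map. Let $\xi_i=\tau_i/|\tau_i|^{1/2}\in\cE_0$ be the norm limit of $\tau_i(|\tau_i|+1/n)^{-1/2}$. For unit vectors $u,v$ in a Hilbert space and $r,s\ge0$, expansion of both sides shows that
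$$\operatorname{Re}\langle r^2u-s^2v,\,ru-sv\rangle\ge\frac{r+s}2\,\|ru-sv\|^2.$$
Since $\|ru-sv\|\le r+s$, this implies $\|ru-sv\|^2\le2\|r^2u-s^2v\|$. By \eqref{eq:l1}, the element $\xi=(\xi_1,\dots,\xi_N)$ therefore satisfies $|\xi|^2\ge1/2$ and $|k\xi-\xi|^2\le2\delta$ for all $k\in K$. Lemma~\ref{lm:sections} completes the proof.
\end{proof}

\begin{lemma}\label{lm:mixed}
If $G_\omega$ is amenable and $\omega$ is not pure, then $V_\omega\otimes V_\omega$ has almost invariant unit vectors.
\end{lemma}

\begin{proof}
The von Neumann algebra $M=\pi_\omega(D)'$ is different from $\C$, it is normalized by $U_\omega(G_\omega)$, and $\Omega_\omega$ is separating for it. The closure $\cH_1$ of $M\Omega_\omega$ is thus invariant under $U_\omega$ and strictly larger than $\C\Omega_\omega$. On $\cH_1$ each $U_\omega(h)$ commutes with the map $a\Omega_\omega\mapsto a^*\Omega_\omega$, $a\in M$, and hence with the modular conjugation. The restriction $\sigma$ of $V_\omega$ to $\cH_1\ominus\C\Omega_\omega$ is therefore non-zero and equivalent to its conjugate $\bar\sigma$. By \cite[Theorems~2.2 and~5.1]{Bek}, $\sigma\otimes\bar\sigma$ has almost invariant unit vectors for every non-zero unitary representation $\sigma$ of an amenable locally compact group.
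\end{proof}

\begin{lemma}\label{lm:crossed}
If $\omega$ is pure and gapped, then $D\rtimes_\gamma G_\omega$ does not absorb $\cZ$.
\end{lemma}

\begin{proof}
Since $V_\omega$ has no almost invariant unit vectors, there is a probability density $f\in L^1(G_\omega)$ with $\|V_\omega(f)\|<1$, see \cite[Proposition~G.4.2]{BHV}. The powers of $U_\omega(f)$ converge in norm to the projection onto $\C\Omega_\omega$. As $D$ is unital, this projection lies in the image of the irreducible representation $\pi_\omega\times U_\omega$. So a quotient of $D\rtimes_\gamma G_\omega$ contains the compact operators as an ideal. The compact operators do not absorb $\cZ$, whereas $\cZ$-absorption passes to quotients and ideals by \cite[Section~3]{TW}.
\end{proof}

\begin{theorem}\label{thm:amenable}
Let $\gamma$ be a strongly self-absorbing action of a second countable amenable locally compact group $G$ on $D$. The following are equivalent:
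\begin{enumerate}
\item $\gamma$ is equivariantly $\cZ$-stable.
\item No state on $D$ is gapped.
\item No pure state on $D$ is gapped.
\item $W_\omega$ has almost invariant unit vectors for every pure state $\omega$.
\item $D\rtimes_\gamma H$ absorbs $\cZ$ for every closed subgroup $H$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The point mass at a gapped state is a Poincar\'e measure, so this follows from Theorem~\ref{thm:general}.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). The first implication is obvious. The second holds because $W_\omega$ contains $V_\omega$.

(iv) $\Rightarrow$ (i). By \eqref{eq:fibre} and Lemma~\ref{lm:mixed}, $W_\omega$ also has almost invariant unit vectors when $\omega$ is not pure. Hence Lemma~\ref{lm:glue} applies.

(i) $\Rightarrow$ (v). The restrictions of $\gamma$ and $\gamma\otimes\mathrm{id}_\cZ$ to $H$ are cocycle conjugate, so their crossed products are isomorphic.

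(v) $\Rightarrow$ (iii). This is Lemma~\ref{lm:crossed}.
\end{proof}

\section{Totally disconnected groups and flows}

Condition (iv) of Theorem~\ref{thm:amenable} involves all tensor powers of $V_\omega$, and this often makes it easy to check. Observe that $V_\omega$ is never zero, because $D$ is simple and different from $\C$.

\begin{lemma}\label{lm:td}
Let $V$ be a non-zero unitary representation of a totally disconnected amenable locally compact group $H$. Then $W=\bigoplus_{n\ge1}V^{\otimes n}$ has almost invariant unit vectors.
\end{lemma}

\begin{proof}
Let $H_0$ be a compact open subgroup of $H$. The restriction of $V$ to $H_0$ has a non-zero finite dimensional subrepresentation. Its determinant is a continuous character of a profinite group, so it has finite order. Hence some $V^{\otimes m}$, $m\ge1$, has an $H_0$-fixed unit vector $v$.

The coefficient $p(h)=\langle v,V^{\otimes m}(h)v\rangle$ takes only finitely many values on each compact set, and $H_1=\{h:|p(h)|=1\}$ is an open subgroup. Given finitely many numbers of modulus one, there are arbitrarily large $n$ for which all their $n$th powers are close to $1$. So the indicator function of $H_1$ can be approximated, uniformly on compact sets, by the coefficients $p^n$ of $W$. It follows that $W$ weakly contains the quasi-regular representation on $\ell^2(H/H_1)$. Since $H$ is amenable, the latter weakly contains the trivial representation. Hence so does $W$, and this is the assertion, see \cite[Appendix~F]{BHV}.
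\end{proof}

\begin{corollary}\label{cor:td}
Every strongly self-absorbing action of a second countable, totally disconnected, amenable locally compact group is equivariantly $\cZ$-stable.
\end{corollary}

\begin{proof}
Lemma~\ref{lm:td} applies to each $G_\omega$, so condition (iv) of Theorem~\ref{thm:amenable} holds.
\end{proof}

\noindent Besides the known case of discrete amenable groups, the corollary covers all second countable profinite groups and all second countable solvable $p$-adic Lie groups.

Let $\gamma$ be a flow, and let $\omega$ be an invariant pure state. Write $U_\omega(t)=e^{itH_\omega}$, and let $\Sigma_\omega$ be the spectrum of $H_\omega$ on $\cH_\omega\ominus\C\Omega_\omega$. We call $\omega$ a \emph{gapped ground state} if $\Sigma_\omega\subseteq[c,\infty)$ for some $c>0$, and a \emph{gapped ceiling state} if $\Sigma_\omega\subseteq(-\infty,-c]$ for some $c>0$.

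\begin{corollary}\label{cor:flows}
For a strongly self-absorbing flow $\gamma$ on $D$ the following are equivalent:
\begin{enumerate}
\item $\gamma$ is equivariantly $\cZ$-stable.
\item $D\rtimes_\gamma\R$ absorbs $\cZ$.
\item $\gamma$ has neither a gapped ground state nor a gapped ceiling state.
\end{enumerate}
\end{corollary}

\begin{proof}
A unitary representation of $\R$ has almost invariant unit vectors if and only if the spectrum of its generator contains $0$. So (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follows from Theorem~\ref{thm:amenable} and Lemma~\ref{lm:crossed}.

(iii) $\Rightarrow$ (i). If (i) fails, then by Theorem~\ref{thm:amenable} there is a pure state $\omega$ for which $W_\omega$ has no almost invariant unit vectors. By Lemma~\ref{lm:td} the stabilizer $G_\omega$ is not discrete, so $G_\omega=\R$. The spectrum of the generator of $W_\omega$ is a closed set that omits $0$ and contains all non-empty finite sums of elements of $\Sigma_\omega$. If $\Sigma_\omega$ contained numbers $a>0$ and $b<0$, then $ma+nb$ would be arbitrarily close to $0$ for suitable integers $m,n\ge1$. So $\Sigma_\omega$ lies on one side of $0$ and at positive distance from it, and (iii) fails.
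\end{proof}

\begin{corollary}
Let $G$ be a second countable locally compact group that is compact or abelian. All strongly self-absorbing actions of $G$ are equivariantly $\cZ$-stable if and only if $G$ is totally disconnected.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{cor:td}. If $G$ is not totally disconnected, then there is a non-trivial continuous homomorphism $\beta\colon\R\to G$, see \cite{MZ}. Choose a finite dimensional unitary representation $R$ of $G$ that is non-trivial on $\beta(\R)$, and write $R(\beta(t))=e^{ith}$. After adding a trivial summand we may assume that $h$ is not a scalar. Let $k$ be the multiplicity of the lowest eigenvalue of $h$. Replacing $R$ by its $k$th exterior power, we may assume that this eigenvalue is simple and that $\dim R\ge2$.

The flip commutes with $R\otimes R$, so $(\operatorname{Ad}R)^{\otimes\infty}$ is strongly self-absorbing by (A). The product state defined by the lowest eigenvector of $h$ is a gapped ground state for the flow obtained by composing this action with $\beta$. It is therefore gapped, and Theorem~\ref{thm:amenable} shows that the action is not equivariantly $\cZ$-stable.
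\end{proof}

\begin{remark}
Amenability cannot be dropped from Corollary~\ref{cor:td}. There are a finite set $F\subseteq SU(2)$ and a constant $C$ such that
$$\|f\|_2^2\le C\sum_{s\in F}\|f(s^{-1}\,\cdot\,)-f\|_2^2$$
for all $f\in L^2(SU(2))$ with mean zero, see \cite{GJS}. The same inequality then holds for functions with values in a Hilbert space. Let $\gamma$ be the infinite tensor power of the conjugation action of $SU(2)$ on $M_2$, and let $\omega$ be the product state defined by the first basis vector of $\C^2$. For $d\in M_2^{\otimes\infty}$ put
$$f_d(g)=\pi_\omega(\gamma_g^{-1}(d))\Omega_\omega-\omega(\gamma_g^{-1}(d))\Omega_\omega,\qquad g\in SU(2).$$
The mean of $f_d$ is orthogonal to $\Omega_\omega$ and fixed by the diagonal subgroup, so it is zero. The inequality above now gives
$$\int_{SU(2)}\Var_{g\omega}(d)\,dg\le C\sum_{s\in F}\|\gamma_s(d)-d\|^2.$$
Thus the restriction of $\gamma$ to the discrete group generated by $F$ has a Poincar\'e measure. This restriction is strongly self-absorbing by (A), and by Theorem~\ref{thm:general} it is not equivariantly $\cZ$-stable.
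\end{remark}

\end{document}
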